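\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\def\er{\varepsilon}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\la{\lambda}
\def\ph{\varphi}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\M{\mathcal{M}}
\def\n{\nabla}
\def\dd{\partial}
\def\div{\operatorname{div}}
\def\rot{\operatorname{rot}}
\def\dom{\operatorname{Dom}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\title{A short proof of the Filonov--Prokhorov theorem\\
on the periodic Maxwell operator in a cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Filonov and Prokhorov proved that the periodic isotropic Maxwell operator in a convex cylinder has absolutely continuous spectrum, provided that periodic matrix Schr\"odinger operators in this cylinder have no eigenvalues. We derive their theorem, under the same hypotheses, from one divergence identity.
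\end{abstract}

\section*{Introduction}

Consider a cylinder $\Pi=U\times\R$ over a bounded plane domain $U$, with a perfectly conducting wall. The medium inside is described by scalar functions $\er$ and $\mu$ such that
\begin{equation}\label{01}
0<c_0\le\er(x),\mu(x)\le c_1,\qquad
\er(x+e_3)=\er(x),\qquad \mu(x+e_3)=\mu(x).
\end{equation}
The Maxwell operator is
\begin{equation}\label{02}
\M\begin{pmatrix}u\\ v\end{pmatrix}
=\begin{pmatrix}i\er^{-1}\rot v\\ -i\mu^{-1}\rot u\end{pmatrix},
\qquad \div(\er u)=\div(\mu v)=0,\qquad
u_\tau|_{\dd\Pi}=0,\quad v_\nu|_{\dd\Pi}=0,
\end{equation}
where $u_\tau$ is the tangential part of $u$ and $v_\nu$ is the normal part of $v$. The question is whether its spectrum is absolutely continuous.

For sufficiently regular coefficients, Morame \cite{Mo} answered the corresponding question in $\R^3$, and Suslina \cite{Su} in a layer. Filonov and Klopp \cite{FK} treated media in $\R^3$ that are periodic in some directions only. The cylinder was studied by Filonov and Prokhorov \cite{FP}; for later related results see \cite{F,KF}. The main theorem of \cite{FP} reduces the question to the absence of eigenvalues for a matrix Schr\"odinger operator with a Robin condition.

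The proof in \cite{FP} starts from the second-order Maxwell equations and moves powers of $\er$ and $\mu$ through the derivatives in several stages. Unwanted first-order terms arise at two of these stages and cancel in the end. The calculation occupies eight lemmas and an auxiliary theorem. It also relies on a regularity theorem for variable coefficients from the separate paper \cite{FP0}.

We reach the same Schr\"odinger problem by a shorter way. We test the \emph{first-order} equation for $u$ with $\er\rot(\er^{-1/2}\psi)$. Together with the divergence condition, this gives a symmetric form in $\er^{1/2}u$ and $\psi$ that contains only the coefficient $\er$. To compute such a form it is enough to expand two squares for one real field. The mixed terms make up the divergence of the Maxwell stress tensor, so one application of the Gauss theorem gives both the potential and the Robin coefficient. The same identity serves for the magnetic field. Sections 3 and 4 contain this argument in full.

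Section 2 proves three background facts that are quoted or taken for granted in \cite{FP}. In particular, the case of \cite{FP0} that is needed here follows from the classical constant-coefficient theorem by a Neumann series.

Several ingredients are borrowed. The reduction to a Schr\"odinger operator and the unknowns $\er^{1/2}u$, $\mu^{1/2}v$ come from the papers above; this rescaling is also standard in inverse problems \cite{OS}. Our identity is a Weitzenb\"ock formula for the Witten Laplacian on $1$-forms. For smooth data on manifolds with boundary such formulas are known, see \cite{HN,LP}, and the interior operator version appears in \cite[Section 1]{FK}. The calculation of the curvature term is classical, see \cite[\S3.1.1]{Gr} and \cite[Lemma 2.4]{FP}. Removing the singular part of a field by subtracting a gradient is an idea taken from Birman and Solomyak \cite{BS87}. What we claim is only the simpler proof.

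\section{Formulation of results}

Throughout, $U$ is bounded and convex, and $\dd U$ is piecewise $C^2$, that is, a finite union of closed $C^2$ arcs. The vertical lines through the endpoints of these arcs are called edges. The unit outer normal is denoted by $\nu$. We sum over repeated indices, and $w\cdot z=w_jz_j$ is the \emph{bilinear} product. A tilde, as in $\widetilde L_p$ or $\widetilde W^l_p$, marks the functions that are $1$-periodic in $x_3$ and belong to the given class on bounded parts of $\Pi$ or $\dd\Pi$.

For $w,\rot w\in L_2$, the condition $w_\tau=0$ means that
\begin{equation}\label{green}
\int_\Pi\rot w\cdot z\,dx=\int_\Pi w\cdot\rot z\,dx
\qquad\text{whenever } z,\rot z\in L_2 .
\end{equation}
For $w,\div w\in L_2$, the condition $w_\nu=0$ means that $\int_\Pi(w\cdot\n\eta+\eta\div w)\,dx=0$ for all $\eta\in H^1(\Pi)$. For $H^1$ fields these conditions agree with those given by traces. Put
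$$
H^1_\ga=\{w\in H^1(\Pi,\C^3): w_\ga=0\},\quad \ga\in\{\tau,\nu\},
\qquad \hat H^1=H^1_\tau\oplus H^1_\nu .
$$
In $\mathcal H=L_2(\Pi,\C^3,\er\,dx)\oplus L_2(\Pi,\C^3,\mu\,dx)$ take the subspace
$$
J=\{(u,v):\div(\er u)=\div(\mu v)=0,\ (\mu v)_\nu=0\}.
$$
Formula \eqref{02} defines a self-adjoint operator in $J$ (see \cite{BS89}) with
$$
\dom\M=\{(u,v)\in J:\rot u,\rot v\in L_2,\ u_\tau=0\}.
$$

The only regularity result that we quote involves no coefficients.

\begin{theorem}[{\cite[Theorem 2.17]{ABDG}}]\label{t11}
Let $G\subset\R^3$ be a bounded convex domain. Suppose that $w,\rot w,\div w\in L_2(G)$, and that $w_\tau=0$ on $\dd G$ or $w_\nu=0$ on $\dd G$. Then $w\in H^1(G)$ and
\begin{equation}\label{gaff}
\|w\|_{H^1}\le C\left(\|w\|_{L_2}+\|\rot w\|_{L_2}+\|\div w\|_{L_2}\right).
\end{equation}
\end{theorem}

The same holds for $G=\Pi$. Indeed, take $\chi\in C_0^\infty(-1,1)$ with $\sum_{m\in\mathbb Z}\chi(x_3-m)=1$, apply the theorem to $\chi(x_3-m)w$ in $U\times(m-1,m+1)$, and add the squared estimates.

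Let $q\ge3/2$ and $2\le r<\infty$. The following condition on $\Pi$ was introduced in \cite{FP}.

\medskip
\noindent{\bf Condition $A(q,r)$.}
{\it For any $(6\times6)$-matrix functions $V\in\widetilde L_q(\Pi)$ and $\Sigma\in\widetilde L_r(\dd\Pi)$, the only $\Phi\in\hat H^1$ satisfying
\begin{equation}\label{schr}
\int_\Pi\left(\dd_j\Phi\cdot\dd_j\Psi+V\Phi\cdot\Psi\right)dx
+\int_{\dd\Pi}\Sigma\Phi\cdot\Psi\,dS=0\qquad\forall\,\Psi\in\hat H^1
\end{equation}
is $\Phi=0$.}
\medskip

The matrices may be complex. Replacing $\Psi$ by $\overline\Psi$ gives the Hermitian notation of \cite{FP}. The theorem to be proved is \cite[Theorem 1.4]{FP}.

\begin{theorem}\label{t12}
Assume that $U$ is bounded and convex, that $\dd U$ is piecewise $C^2$, and that Condition $A(q,r)$ holds for $\Pi$. If $\er$ and $\mu$ obey \eqref{01} and
$$
\er,\mu\in\widetilde W^2_p(\Pi),\qquad p=\max\left(q,\frac{3r}{2+r}\right),
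$$
then $\M$ has purely absolutely continuous spectrum.
\end{theorem}

Kachkovskiy verified $A(3/2,r)$ for all $r>2$ when $U$ is a rectangle \cite{K}, and $A(2,4)$ when $U$ is a disk; see \cite[Theorems 1.5 and 1.6]{FP}. This yields the unconditional results of \cite{FP}.

\begin{cor}
Let $\er,\mu\in\widetilde W^2_p(\Pi)$ obey \eqref{01}. The spectrum of $\M$ is absolutely continuous if $U$ is a rectangle and $p>3/2$, or if $U$ is a disk and $p=2$.
\end{cor}

\section{Lemmas}

Let $\Omega=U\times(0,1)$. Apply the H\"older inequality and the embeddings $H^1(\Omega)\subset L_6(\Omega)$, $H^1(\Omega)\to L_4(\dd\Omega)$ in each period, and sum over the periods. For periodic $g$ and $h$ this gives
\begin{equation}\label{mult}
\|gw\|_{L_2(\Pi)}\le C\|g\|_{L_3(\Omega)}\|w\|_{H^1(\Pi)},\qquad
\|hw\|_{L_2(\dd\Pi)}\le C\|h\|_{L_4(\dd U\times(0,1))}\|w\|_{H^1(\Pi)}.
\end{equation}
Hence multiplication by a bounded scalar function from $\widetilde W^1_3$ preserves $H^1$, $H^1_0$ and $H^1_\ga$, and obeys the Leibniz rule. Since $\widetilde W^2_{3/2}\subset\widetilde W^1_3$, this applies to all products of powers of $\er$ and $\mu$. Note also that, for any $\de>0$, a field $g\in\widetilde L_3$ can be split as
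\begin{equation}\label{split}
g=g_0+g_1,\qquad g_0\in\widetilde L_\infty,\qquad \|g_1\|_{L_3(\Omega)}\le\de .
\end{equation}

\begin{lemma}\label{l21}
$\dom\M\subset\hat H^1$.
\end{lemma}

\begin{proof}
Let $(u,v)\in\dom\M$. We let $(w,s,\ga,Z)$ stand for either $(u,\er,\tau,H^1_0(\Pi))$ or $(v,\mu,\nu,H^1(\Pi))$. For $\eta\in Z$ we have $\int_\Pi sw\cdot\n(\eta/s)\,dx=0$, that is,
\begin{equation}\label{21}
\int_\Pi w\cdot\n\eta\,dx=\int_\Pi(g\cdot w)\,\eta\,dx,\qquad g=\n\ln s\in\widetilde L_3 .
\end{equation}
Split $g$ as in \eqref{split}. For $z\in L_2(\Pi,\C^3)$ put $Kz=\n\ph_z$, where $\ph_z\in Z$ solves
\begin{equation}\label{22}
\int_\Pi(\n\ph_z\cdot\n\eta+\ph_z\eta)\,dx=\int_\Pi(g_1\cdot z)\,\eta\,dx\qquad\forall\,\eta\in Z .
\end{equation}
By the Riesz theorem and the estimate \eqref{mult} for $g_1\eta$, there is a unique solution, and $\|\ph_z\|_{H^1}\le C\de\|z\|_{L_2}$. If $z\in H^1$, then $\rot Kz=0$, $\div Kz=\ph_z-g_1\cdot z$ and $(Kz)_\ga=0$. So \eqref{gaff} and \eqref{mult} give $\|Kz\|_{H^1}\le C\de\|z\|_{H^1}$. Fix $\de$ so that $K$ has norm less than $1$ both in $L_2$ and in $H^1$.

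The field $y=w-Kw$ has $\rot y=\rot w\in L_2$. By \eqref{21} and \eqref{22},
$$
\int_\Pi y\cdot\n\eta\,dx=\int_\Pi(g_0\cdot w+\ph_w)\,\eta\,dx\qquad\forall\,\eta\in Z,
$$
so $\div y\in L_2$. Moreover, $y_\ga=0$. For $\ga=\nu$ this is part of the last identity, and for $\ga=\tau$ it holds because $\ph_w\in H^1_0$. By Theorem \ref{t11}, $y\in H^1$. Therefore $w=\sum_{m\ge0}K^my\in H^1_\ga$.
\end{proof}

\begin{lemma}\label{l22}
The fields $w\in C^1_0(\R^3,\C^3)$ that vanish near the edges and satisfy $w_\ga=0$ are dense in $H^1_\ga$.
\end{lemma}

\begin{proof}
Let $w\in H^1_\ga$. Scalar factors do not affect the boundary condition. Passing to $w/\max(1,|w|/m)$ with large $m$ and cutting off in $x_3$, we may assume that $w$ is bounded and has compact support. Let $\rho$ be the distance to the edges, and let $\chi_m=\min(1,(2+m^{-1}\ln\rho)_+)$. Then $\int_U|\n\chi_m|^2\le C/m$, so $\chi_mw\to w$ in $H^1$. Thus we may also assume that the support of $w$ lies in a bounded open set $O\subset\R^3$ whose closure misses the edges.

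Since $\nu$ is $C^1$ away from the edges, there is a matrix function $Q\in C^1_0(\R^3)$ that on $O\cap\dd\Pi$ is the orthogonal projection onto $\{\xi:\xi_\ga=0\}$. Then $w-Qw\in H^1_0$. Choose $f_m\in C_0^\infty(O)$ and $h_m\in C_0^\infty(\Pi)$ with $f_m\to w$ and $h_m\to w-Qw$ in $H^1(\Pi)$. The fields $Qf_m+h_m$ have the required properties and converge to $w$.
\end{proof}

The last lemma is standard Floquet theory, cf.\ \cite{FS}.

\begin{lemma}\label{l23}
The singular continuous spectrum of $\M$ is empty.
\end{lemma}

\begin{proof}
On $\hat H^1\subset\mathcal H$ consider the Hermitian form
$$
l[X]=\int_\Pi\left(\mu^{-1}|\rot u|^2+\er^{-1}|\rot v|^2+|\div(\er u)|^2+|\div(\mu v)|^2\right)dx,\qquad X=(u,v).
$$
By \eqref{gaff}, \eqref{mult} and \eqref{split}, $l[X]+\|X\|^2_{\mathcal H}$ is equivalent to $\|X\|^2_{H^1}$. So $l$ is closed and generates a self-adjoint operator $L$. For $X\in\dom\M^2$ and $Y\in\hat H^1$, Lemma \ref{l21} and \eqref{green} give $l[X,Y]=(\M^2X,Y)_{\mathcal H}$. Thus $\M^2\subset L$, their resolvents agree on $J$, and it is enough to prove the claim for $L$.

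The Floquet transform in $x_3$ turns $L$ into a direct integral over $k\in(0,2\pi)$. The fibres are generated by the forms $l[e^{ikx_3}X]$, with integration over $\Omega$, on periodic $H^1$ fields $X$ satisfying the boundary conditions. These forms are closed, since the equivalence of norms passes to almost every $k$, and by continuity to every $k$. They are polynomials in $k$, and their common domain is compactly embedded in $L_2(\Omega)$. So the fibres form a self-adjoint analytic family of type (B) with compact resolvent. Such a family has a complete orthonormal system of eigenvectors which, together with the eigenvalues $\la_j(k)$, are analytic on $\R$ \cite[Ch.~VII, Theorem 3.9 and Remark 4.22]{Kato}. Hence $L$ is unitarily equivalent to the orthogonal sum of the multiplications by $\la_j(k)$ in $L_2(0,2\pi)$. Each of these is either a constant or absolutely continuous.
\end{proof}

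\section{Integration by parts}

Let $\al\in\widetilde W^2_{3/2}(\Pi)$ lie between two positive constants, and put $a=\n\ln\al\in\widetilde W^1_{3/2}(\Pi)$. Define
$$
R_\al w=\al\rot(\al^{-1}w)=\rot w-a\times w,\qquad
D_\al w=\al^{-1}\div(\al w)=\div w+a\cdot w .
$$
Let $t$ be the unit tangent to $\dd U$ and $\kappa$ its curvature, which is bounded. Away from the edges, $\dd_t\nu=\kappa t$ and $\dd_3\nu=0$. With $P=\operatorname{diag}(1,1,0)$, introduce the real symmetric matrices
$$
W_\al=(|a|^2+\div a)I-2(\dd_ja_k)_{j,k},\qquad
S^\tau_\al=\kappa P+(a\cdot\nu)I,\qquad
S^\nu_\al=\kappa P-(a\cdot\nu)I .
$$

\begin{theorem}\label{t31}
For $\ga\in\{\tau,\nu\}$ and all $w,\psi\in H^1_\ga$,
\begin{equation}\label{31}
\int_\Pi\left(R_\al w\cdot R_\al\psi+D_\al w\,D_\al\psi\right)dx
=\int_\Pi\left(\dd_jw\cdot\dd_j\psi+W_\al w\cdot\psi\right)dx
+\int_{\dd\Pi}S^\ga_\al w\cdot\psi\,dS .
\end{equation}
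\end{theorem}

\begin{proof}
By the embedding theorems, $a\in\widetilde L_3(\Pi)$, $W_\al\in\widetilde L_{3/2}(\Pi)$ and $S_\al^\ga\in\widetilde L_2(\dd\Pi)$. So by \eqref{mult} both sides are continuous symmetric bilinear forms on $H^1_\ga$. By polarization and density we may take $\psi=w$, where $w$ is real and as in Lemma \ref{l22}.

Since $|a\times w|^2+(a\cdot w)^2=|a|^2|w|^2$, expanding the squares gives
$$
|R_\al w|^2+(D_\al w)^2=|\rot w|^2+(\div w)^2+2a\cdot(w\div w-w\times\rot w)+|a|^2|w|^2 .
$$
Let $T_{jk}=2w_jw_k-|w|^2\de_{jk}$ be twice the Maxwell stress tensor of $w$. Every smooth field satisfies the elementary identities
\begin{align*}
|\rot w|^2+(\div w)^2&=|\n w|^2+\div\bigl(w\div w-(w\cdot\n)w\bigr),\\
2(w\div w-w\times\rot w)_k&=\dd_jT_{jk}.
\end{align*}
As $a_k\dd_jT_{jk}=\div(Ta)-T_{jk}\dd_ja_k$, we obtain
\begin{equation}\label{32}
|R_\al w|^2+(D_\al w)^2=|\n w|^2+W_\al w\cdot w+\div F,\qquad
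F=w\div w-(w\cdot\n)w+Ta .
\end{equation}
Integrate \eqref{32} over $\Pi$ and replace the last term by $\int_{\dd\Pi}F\cdot\nu\,dS$. The resulting formula contains only first derivatives of $w$, so by mollification it holds for all real $w\in C^1_0(\R^3)$. It remains to check that $w_\ga=0$ implies $F\cdot\nu=S^\ga_\al w\cdot w$.

If $w_\nu=0$, we differentiate $w\cdot\nu=0$ along the tangent vector $w$ and get
$$
F\cdot\nu=w\cdot(w\cdot\n)\nu-(a\cdot\nu)|w|^2=\kappa(w\cdot t)^2-(a\cdot\nu)|w|^2=S^\nu_\al w\cdot w .
$$
If $w_\tau=0$, then $w=f\nu$ on $\dd\Pi$, and $\div w-\nu\cdot\dd_\nu w=t\cdot\dd_t(f\nu)+e_3\cdot\dd_3(f\nu)=\kappa f$. Hence
\[
F\cdot\nu=\kappa f^2+(a\cdot\nu)f^2=S^\tau_\al w\cdot w .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{t12}}

By Lemma \ref{l23}, only eigenvalues have to be excluded. Let $(u,v)\in\dom\M$ satisfy $\M(u,v)=\la(u,v)$, so that
$$
\rot u=i\la\mu v,\qquad \rot v=-i\la\er u .
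$$
Put $\al=\er^{1/2}$, $\be=\mu^{1/2}$, $n=\al\be$, $E=\al u$ and $H=\be v$. By Lemma \ref{l21}, $\Phi=(E,H)\in\hat H^1$. The Maxwell system reads
$$
R_\al E=i\la\al\mu v,\qquad D_\al E=0,\qquad
R_\be H=-i\la\be\er u,\qquad D_\be H=0 .
$$
Take $\Psi=(\psi,\theta)\in\hat H^1$. The fields $\al^{-1}\psi$ and $n^2u$ belong to $H^1_\tau$, so \eqref{green} gives
\begin{align*}
\int_\Pi R_\al E\cdot R_\al\psi\,dx
&=i\la\int_\Pi n^2v\cdot\rot(\al^{-1}\psi)\,dx
=i\la\int_\Pi\al^{-1}\rot(n^2v)\cdot\psi\,dx\\
&=\int_\Pi\left(\la^2n^2E+2i\la\,\n n\times H\right)\cdot\psi\,dx,\\[4pt]
\int_\Pi R_\be H\cdot R_\be\theta\,dx
&=-i\la\int_\Pi n^2u\cdot\rot(\be^{-1}\theta)\,dx
=-i\la\int_\Pi\be^{-1}\rot(n^2u)\cdot\theta\,dx\\
&=\int_\Pi\left(\la^2n^2H-2i\la\,\n n\times E\right)\cdot\theta\,dx .
\end{align*}
Apply Theorem \ref{t31} to the two left-hand sides and add. The result is \eqref{schr} with
$$
V=\begin{pmatrix}W_\al-\la^2n^2I&-2i\la\,\n n\times{}\\
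2i\la\,\n n\times{}&W_\be-\la^2n^2I\end{pmatrix},\qquad
\Sigma=\begin{pmatrix}S^\tau_\al&0\\0&S^\nu_\be\end{pmatrix}.
$$

Since $p\ge3/2$, we have $\widetilde W^1_p\subset\widetilde L_{2p}$. Hence $\n\ln\al,\n\ln\be\in\widetilde W^1_p$ and $V\in\widetilde L_p(\Pi)\subset\widetilde L_q(\Pi)$. Since $p\ge3r/(2+r)$, functions from $\widetilde W^1_p$ have traces in $\widetilde L_r(\dd\Pi)$, and so $\Sigma\in\widetilde L_r(\dd\Pi)$. Condition $A(q,r)$ now forces $\Phi=0$. Thus $u=v=0$, and $\M$ has no eigenvalues. \qed

\begin{thebibliography}{99}

\bibitem{ABDG} C.~Amrouche, C.~Bernardi, M.~Dauge, V.~Girault,
{\it Vector potentials in three-dimensional non-smooth domains},
Math. Methods Appl. Sci. 21 (1998), 823--864.

\bibitem{BS87} M.~Sh.~Birman, M.~Z.~Solomyak,
{\it $L_2$-theory of the Maxwell operator in arbitrary domains},
Russian Math. Surveys 42:6 (1987), 75--96.

\bibitem{BS89} M.~Sh.~Birman, M.~Z.~Solomyak,
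{\it The self-adjoint Maxwell operator in arbitrary domains},
Algebra i Analiz 1:1 (1989), 96--110.

\bibitem{F} N.~Filonov,
{\it Maxwell operator in a cylinder with coefficients that do not depend on the cross-sectional variables},
Algebra i Analiz 32:1 (2020), 187--207.

\bibitem{FK} N.~Filonov, F.~Klopp,
{\it Absolutely continuous spectrum for the isotropic Maxwell operator with coefficients that are periodic in some directions and decay in others},
Comm. Math. Phys. 258 (2005), 75--85; arXiv:math-ph/0406045.

\bibitem{FP0} N.~Filonov, A.~Prokhorov,
{\it Regularity of electromagnetic fields in convex domains}, arXiv:1501.07081.

\bibitem{FP} N.~Filonov, A.~Prokhorov,
{\it The Maxwell operator with periodic coefficients in a cylinder},
St. Petersburg Math. J. 29 (2018), 997--1006; arXiv:1801.10440.

\bibitem{FS} N.~Filonov, A.~V.~Sobolev,
{\it Absence of the singular continuous component in the spectrum of analytic direct integrals},
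J. Math. Sci. 136 (2006), 3826--3831.

\bibitem{Gr} P.~Grisvard, {\it Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.

\bibitem{HN} B.~Helffer, F.~Nier,
{\it Quantitative analysis of metastability in reversible diffusion processes via a Witten complex approach: the case with boundary},
M\'em. Soc. Math. Fr. 105 (2006).

\bibitem{K} I.~Kachkovskiy,
{\it Absence of eigenvalues for the periodic Schr\"odinger operator with singular potential in a rectangular cylinder},
Funct. Anal. Appl. 47 (2013), 104--112.

\bibitem{KF} I.~Kachkovskiy, N.~Filonov,
{\it Absolute continuity of the spectrum of the periodic Schr\"odinger operator in a cylinder with Robin boundary condition},
Funktsional. Anal. i Prilozhen. 54:2 (2020), 48--57.

\bibitem{Kato} T.~Kato, {\it Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{LP} D.~Le~Peutrec,
{\it On Witten Laplacians and Brascamp--Lieb's inequality on manifolds with boundary}, arXiv:1607.08714.

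\bibitem{Mo} A.~Morame,
{\it The absolute continuity of the spectrum of Maxwell operator in a periodic media},
J. Math. Phys. 41 (2000), 7099--7108.

\bibitem{OS} P.~Ola, E.~Somersalo,
{\it Electromagnetic inverse problems and generalized Sommerfeld potentials},
SIAM J. Appl. Math. 56 (1996), 1129--1145.

\bibitem{Su} T.~A.~Suslina,
{\it Absolute continuity of the spectrum of the periodic Maxwell operator in a layer},
Zap. Nauchn. Sem. POMI 288 (2002), 232--255.

\end{thebibliography}

\end{document}
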